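\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\p}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Cookie branching random walks in higher dimensions:\\ recurrence and limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study branching random walks on $\Z^d$, $d\ge2$, in which each site carries finitely many cookies that change the branching and the jumps of its first visitors. If the walk without cookies is centred, we show that an arbitrarily small amount of branching at the cookies makes the process strongly recurrent, with linear growth in all directions, however strong the drift of the cookies. If each cookie is eaten by a single particle, we prove a shape theorem whenever there is any branching, in the recurrent and the transient regime alike. This covers the frog model with an arbitrary drift. Finally, in contrast to dimension one, the jump probabilities and the mean offspring numbers do not determine whether the process is recurrent.
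\end{abstract}

\section{Introduction and results}

The \emph{excited random walk} of Benjamini and Wilson \cite{BW} receives a drift whenever it stands on a site for the first time, and otherwise moves as a simple random walk. One pictures a cookie on every site, eaten at the first visit. In dimension $d\ge2$ the cookies win: the walk is transient and has positive speed \cite{BW,BR,MPRV}.

Bartsch, Kochler, Kochler, M\"uller and Popov \cite{CBRW} replaced the walker by a branching population and obtained the \emph{cookie branching random walk} (CBRW). On $\Z$ they determined when it is recurrent, in terms of the jump probabilities and the mean offspring numbers. Their analysis rests on the fact that, on each side of the origin, only one cookie is exposed at a time. In higher dimensions cookies are eaten all along the boundary of a random growing set, and one has to understand the growth of this set. That is the subject of the present paper.

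A close relative of the CBRW is the \emph{frog model}, in which a cookie creates new particles but does not affect their motion. For simple random walks it is recurrent in every dimension \cite{TW} and has a limit shape \cite{AMP,AMPR,RS}. The proofs use that every frog follows a trajectory fixed in advance, which is no longer true when cookies cause a drift. For frogs with drift, the speed on $\Z$ was studied in \cite{HW}, and both recurrence and transience occur for $d\ge2$ \cite{DGHPW}. To our knowledge no shape theorem was known for frogs with drift in $d\ge2$. Related shape theorems concern recurrent branching random walks in random environment \cite{CP}, exploding sandpiles \cite{B} and the orthant model \cite{HS}. For linear growth in other non-monotone systems see \cite{BCC,DS}.

We now define the model. Throughout, $d\ge2$, and $e$ denotes one of the $2d$ unit vectors of $\Z^d$. Every site starts with $k\ge1$ cookies. For $i=0,1,\dots,k$ we are given a \emph{rule}, consisting of
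\begin{itemize}
\item an offspring distribution $\mu_i$ with finite support in $\{1,2,\dots\}$ and mean $m_i$;
\item jump probabilities $p_i(e)>0$ with $\sum_e p_i(e)=1$.
\end{itemize}
The process starts with one particle at the origin. In each time step all particles \emph{move}, independently of each other: a particle using rule $i$ is replaced by a $\mu_i$-distributed number of children, which jump independently according to $p_i$. Rule $i\ge1$ belongs to the $i$-th cookie of a site, and rule $0$ is used once the cookies of the site are gone. There are two natural conventions for simultaneous arrivals.
\begin{itemize}
\item \emph{Shared cookies.} At the $i$-th time at which a site is occupied, all particles on it use the $i$-th cookie. For $k=1$ this is the dynamics of \cite{CBRW}.
\item \emph{Private cookies.} The $i$-th cookie of a site is used only by its $i$-th visitor, with ties broken arbitrarily. For $k=1$, $m_0=1$ and $p_1=p_0$ this is the frog model with bounded i.i.d.\ numbers of sleeping frogs and one active frog added at the origin.
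\end{itemize}
Let $Z_n(x)$ be the number of particles at $x$ at time $n$, and put
\[
U_n(x):=\sum_{t\le n}Z_t(x),\qquad R_n:=\{x:U_n(x)\ge1\}.
\]

\begin{defi}
The CBRW is \emph{strongly recurrent} if $U_n(0)\to\infty$ a.s., and \emph{transient} if $U_n(0)$ is a.s.\ bounded.
\end{defi}

The drift and the spectral radius of the walk without cookies are
\[
b:=\sum_e p_0(e)\,e,\qquad \rho:=\sum_e\sqrt{p_0(e)p_0(-e)} .
\]
If $m_0>1$, the branching random walk without cookies is recurrent exactly when $m_0\rho>1$, see \cite{GM}. We write $|\cdot|$ for the Euclidean norm and $B(x,r):=\{y\in\Z^d:|y-x|\le r\}$.

\begin{thm}\label{T1}
Suppose that one of the following holds:
\begin{enumerate}
\item $m_0\rho>1$;
\item $b=0$, and either the cookies are shared and $m_1,\dots,m_k>1$, or they are private and some $m_i>1$.
\end{enumerate}
Then the CBRW is strongly recurrent, and there is $c>0$ such that a.s.\ $B(0,cn)\subset R_n$ for all large $n$.
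\end{thm}

The substantial case is (b) with $m_0=1$. Nothing is assumed about the drift of the cookies. Thus the excited random walk, which is ballistic, becomes recurrent in every dimension as soon as a cookie produces a second child with any positive probability.

Our main result makes no assumption on the drifts at all.

\begin{thm}\label{T2}
Suppose that the cookies are private and $m_i>1$ for some $i\in\{0,\dots,k\}$. There is a deterministic compact convex set $\Sh\subset\R^d$, with non-empty interior and containing $0$ and $b$, with the following properties.
\begin{enumerate}
\item For every compact $\Co\subset\inte\Sh$, a.s.\ $n\Co\cap\Z^d\subset R_n$ for all large $n$. If $0\in\inte\Sh$, the CBRW is strongly recurrent.
\item $R_n/n\to\Sh$ in probability, in the Hausdorff distance.
\item If $b=0$ or $m_0\rho>1$, the convergence is almost sure.
\end{enumerate}
\end{thm}

In the presence of a drift, a classification by first moments as in \cite{CBRW} is impossible.

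\begin{thm}\label{T3}
Consider one shared cookie per site, $\mu_0=\delta_1$ and $p_1=p_0$, where $p_0(\pm e_1)=(1\pm\alpha)/2d$ and $p_0(e)=1/2d$ otherwise. Let $\alpha>0$ be small. The CBRW is strongly recurrent for $\mu_1=\delta_2$, and transient for $\mu_1=(1-\frac1N)\delta_1+\frac1N\delta_{N+1}$ with $N$ large. In both cases $m_1=2$.
\end{thm}

In the transient regime passage times can be infinite, so the usual route to a shape theorem through the subadditive ergodic theorem is not available. Instead we define $\Sh$ as the set of velocities which are achieved with overwhelming probability, whatever happens in the surroundings. A supermartingale estimate and a renormalisation show that $\Sh$ has an interior. This part needs no monotonicity and gives Theorem~\ref{T1}(b). The outer bound comes from a zero-one principle (Lemma~\ref{zeroone}): a velocity achieved with probability bounded away from zero already belongs to $\Sh$.

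Several ingredients have precedents. The representation by stacks of instructions goes back to \cite{DF}; see also \cite{BL}. The process $V^A$ below is a variant of the ``waves'' which Bou-Rabee \cite{B} used to restore subadditivity for sandpiles. Improving an extremal speed by exploiting events of moderate probability is similar in spirit to an argument of Blondel, Hil\'ario and Teixeira \cite{BHT}.

\section{Preliminaries}

Constants $c,C>0$ may change from line to line. A function of $n$ is \emph{negligible} if it is $O(n^{-j})$ for every $j$. Non-integer times are rounded down, and $\fl v$ is taken coordinatewise. Call rule $i$ \emph{fertile} if $m_i>1$. Fix $\kappa\in(0,1)$ such that all $p_i(e)\ge\kappa$ and every fertile rule gives at least two children with probability at least $\kappa$. Let $(Y_j)$ be the random walk with steps $p_0$ started at $0$, and put $K:=k+1$.

To localise our estimates, we let an adversary play the role of the outside world.

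\begin{defi}
An \emph{open system} in $D\subset\Z^d$ starts with all cookies and no particles. At each time $t\ge0$, finitely many particles may be added at sites of $D$. If the cookies are private, particles may also be removed, provided that at each site the total number removed never exceeds the total number added there. These decisions may depend on the past and on external randomness. Then all particles move as in the CBRW, independently given the past, and children landing outside $D$ are discarded. We define $Z_t$ and $U_t$ as before, counting after additions and removals. A set is \emph{covered} at time $t$ if $U_t\ge K$ on it.
\end{defi}

The CBRW is an open system in $\Z^d$. The restriction of an open system to a smaller set is again an open system, if arrivals from outside are regarded as additions.

A \emph{link} is a triple $(A,A',n)$ with $A,A'\subset\Z^d$ finite. It \emph{fails} if there is a time $t$ at which $A$ is covered while $A'$ is not covered at time $t+n$. Its \emph{domain} is the set of sites within distance $3n$ of $A$. Its \emph{risk} $q(A,A',n)$ is the supremum of the probability of failure over all open systems in this domain. The risk also bounds the probability of failure in any larger open system. It is invariant under lattice translations, non-increasing in $A$ and in $n$, and subadditive in $A'$. If it is less than $1$, then $A'$ lies in the domain. Hence, when such links are concatenated, their domains lie in the domain of the resulting link. In particular,
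\begin{equation}\label{concat}
q(A,A'',n+n')\le q(A,A',n)+q(A',A'',n').
\end{equation}
For $x\in\Z^d$ we abbreviate $q(r,x,n):=q(B(0,r),B(x,r),n)$.

The following product bound, a standard dynamic programming argument, replaces independence.

\begin{lem}\label{product}
Let $D_1,\dots,D_m$ be disjoint finite sets. Let $E_i$ be the event that at least one of finitely many given links with domains in $D_i$ fails. If $\p(E_i)\le\delta$ for every open system in $D_i$, then $\p(E_1\cap\dots\cap E_m)\le\delta^m$ for every open system in a set containing all the $D_i$.
\end{lem}

\begin{proof}
Let $h^i_t$ be the list of additions, removals and outcomes of moves in the restriction to $D_i$ before time $t$. There are countably many such histories. Let $v_i(h)$ be the supremum of the probability of $E_i$ after the history $h$, over all ways of choosing the future additions and removals as functions of the history. Then $v_i(h_0^i)\le\delta$. Whatever additions and removals are made at time $t$, the average of $v_i(h^i_{t+1})$ over the moves at time $t$ is at most $v_i(h_t^i)$. These moves are conditionally independent for different $i$. So $\prod_i v_i(h^i_t)$ is a supermartingale. On $\bigcap_iE_i$ it eventually equals $1$.
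\end{proof}

For private cookies we can record the outcome of the $i$-th move at $x$ as the $i$-th \emph{instruction} in a \emph{stack} at $x$. After completing the stacks by independent samples, all instructions are independent. The $i$-th has the law of rule $i$ for $i\le k$, and of rule $0$ for $i>k$. For $u:\Z^d\to\{0,1,\dots\}$, let $F(u)(y)$ be the total number of children sent to $y$ by the first $u(x)$ instructions of all sites $x$. The map $F$ is monotone. The CBRW satisfies $U_{t+1}=\delta_0+F(U_t)$, and every open system satisfies $U_{t+1}\ge F(U_t)$ on $D$. For finite $A$ define
\[
V^A_0:=K\one_A,\qquad V^A_{t+1}:=\max\{K\one_A,F(V^A_t)\}.
\]
These are the visit counts of the open system in which $K$ particles are added at each site of $A$ at time $0$, and the first $K$ particles arriving later at that site are removed. By induction on $j$, an open system which covers $A$ at time $t$ satisfies
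\begin{equation}\label{dom}
U_{t+j}\ge V^A_j
\end{equation}
as long as $D$ contains all sites within distance $j$ of $A$. So for private cookies
\begin{equation}\label{worst}
q(A,A',n)=\p(V^A\text{ does not cover $A'$ at time }n).
\end{equation}

Next we show that a large group of particles is hardly affected by cookies, because a few of its members eat them in advance.

\begin{lem}\label{crowd}
There is $c_0>0$, and for every $\ell\ge1$ there are $c,C>0$, such that the following holds for both conventions. Suppose that $H$ particles are at $x$ at a stopping time $t$, in any configuration of cookies, and that no particle is removed or discarded within distance $2k+\ell$ of $x$. Then, with conditional probability at least $1-Ce^{-cH}$,
\begin{enumerate}
\item every nearest neighbour path from $x$ of length at most $2k+\ell$ is followed by at least $cH$ descendants of these particles;
\item $Z_{t+2k+\ell}(x+z)\ge c_0\,m_0^\ell\,\p(Y_\ell=z)\,H$ for all $z$.
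\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $h$ descendants have followed a given path. The number of children they send in direction $e$ is, given the past, a sum of $h$ independent bounded variables with means at least $\kappa$. By Hoeffding's inequality it is at least $2^{-1/(2k+\ell)}$ times its mean, except with probability $e^{-ch}$. By induction on the length, this holds at all steps of all the paths except with probability $Ce^{-cH}$, and (a) follows.

By (a), a site $x+z$ with $\|z\|_1\le\ell$ is occupied at the times $t+\|z\|_1+2i$, $0\le i<k$. So it has no cookies from time $t+\|z\|_1+2k$ on. Fix a loop of length $2k$ at $x$. Particles which follow this loop therefore use rule $0$ in their next $\ell$ steps. Summing over these steps gives (b) with $c_0=\kappa^{2k}/2$.
\end{proof}

Finally, fix $y\in\Z^d$ and define, for $s\ge0$,
\[
G_s(x):=\sum_{0\le j<s}\p(x+Y_j=y),\quad g_s(x):=\sum_ep_0(e)G_s(x+e),\quad \Delta_s(x):=\max_e|G_s(x+e)-g_s(x)|.
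\]
Then $G_{s+1}=\one_{\{y\}}+g_s$ and $G_s\le C\sqrt s$.

\begin{lem}\label{green}
We have $\sum_x\max_{s\le N}\Delta_s(x)\le C\sqrt N$. Moreover, there is $c_1>0$ such that $3\Delta_s(x)\le\frac\kappa2g_s(x)+Ce^{-c_1|x-y|}$ for all $s$ and $x$.
\end{lem}

\begin{proof}
Let $f_j(e)$ be the proportion of the first $j$ steps of $Y$ which equal $e$. Since the steps are exchangeable,
\[
p_0(e)\,\p(x+e+Y_{j-1}=y)=\E[f_j(e);\,x+Y_j=y].
\]
With $\Theta_j:=\max_e|f_j(e)/p_0(e)-1|$ this gives $\Delta_s(x)\le\sum_{j=1}^s\E[\Theta_j;\,x+Y_j=y]$. The first claim follows from $\E\Theta_j\le C/\sqrt j$. For the second, note that $\Theta_j\le C$, that $\p(\Theta_j>\kappa/6)\le Ce^{-c_1j}$, and that only $j\ge|x-y|$ contributes.
\end{proof}

\section{Proofs of the main results}

Proofs of theorems end with $\blacksquare$, and proofs of auxiliary statements with $\square$.

\subsection*{Proof of Theorem~\ref{T1}}

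\textbf{Proof of part (a).}
If $\|z\|_1$ is even, then $\p(Y_\ell=z)^{1/\ell}\to\rho$ along even $\ell$. Fix $\ell$ such that $c_0m_0^\ell\p(Y_\ell=z)\ge2$ whenever $\|z\|_1\in\{0,2\}$. Suppose that $H$ particles are at $x$ at time $t$. Apply Lemma~\ref{crowd} repeatedly. Except with probability $\sum_jC(j+1)^de^{-c2^jH}$, for every $j$ each site $x+z$ with $\|z\|_1\in\{0,2,\dots,2j\}$ holds at least $2^jH$ particles at time $t+j(2k+\ell)$, and its neighbours are visited one step later. This implies both conclusions of the theorem. Fix $H$ so large that the sum is below $1/2$.

From any configuration, such a group appears with probability bounded away from zero. Indeed, let all descendants of one particle jump back and forth along one edge, with maximal offspring. After $2k$ steps they use rule $0$, which is fertile. L\'evy's zero-one law completes the proof. \done

\medskip\noindent
\textbf{Proof of part (b).}
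With Theorem~\ref{T2} in mind, we work under either of the assumptions
\begin{itemize}
\item[(P)] the cookies are private and some rule is fertile, with $b$ arbitrary;
\item[(S)] the cookies are shared, rules $1,\dots,k$ are fertile, and $b=0$.
\end{itemize}
Define
\[
\Sh:=\big\{v\in\R^d:\ q\big(B(0,\eta n),\{\fl{nv}\},(1+\eta)n\big)\text{ is negligible for every }\eta>0\big\}.
\]
This set is bounded and contains $0$. For $v\in\Sh$, translations and a union bound show that the risk $q(B(0,\eta n),B(nv,\eta n/3),(1+\eta)n)$ is negligible as well. Hence $\Sh$ is closed and, by \eqref{concat}, convex. Covering $\Sh$ by finitely many small balls, we see that for every $\eta>0$
\begin{equation}\label{fill}
q\big(B(0,\eta n),\,n\Sh\cap\Z^d,\,(1+\eta)n\big)\text{ is negligible}.
\end{equation}
If $\Co\subset\inte\Sh$ is compact, then $(1+2\eta)\Co\subset\Sh$ for small $\eta$. Therefore, for every $\eta>0$,
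\begin{equation}\label{fill2}
q\big(B(0,\eta n),\,n\Co\cap\Z^d,\,n\big)\text{ is negligible}.
\end{equation}
The CBRW visits infinitely many sites a.s., since it cannot die out and all $p_i(e)\ge\kappa$. So part (b) is a consequence of the following proposition.

\begin{prop}\label{inner}
Assume \textnormal{(P)} or \textnormal{(S)}. Then $\Sh$ has non-empty interior and contains $b$, and $0\in\inte\Sh$ if $b=0$. Consider the CBRW or, under \textnormal{(P)}, a process $V^A$. Almost surely on the event that it visits infinitely many sites, the following holds. For every compact $\Co\subset\inte\Sh$, the set $n\Co\cap\Z^d$ is covered at time $n$ for all large $n$. If $0\in\inte\Sh$, every site is visited infinitely often.
\end{prop}

We need three lemmas. The first says that a covered ball produces a slightly larger one. The reason is that the particles born in the ball outweigh the displacement which all cookies together can cause. For an integer $r$ put $n_r:=\fl{r^{3/2}}$. Let $T_r:=n_r+r$ under (P), and $T_r:=Cn_r$ with a large integer $C$ under (S).

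\begin{lem}\label{key}
Let $r$ be large and $y\in B(n_rb,r+2r^{3/4})$. Consider an open system in a set containing all sites within distance $3T_r$ of $B(0,r)$, and let $\sigma$ be the first time at which $B(0,r)$ is covered. Then
\[
\p\big(\sigma<\infty,\ U_{\sigma+T_r}(y)<\sqrt r\,\big)\le\exp(-r^{1/9}).
\]
Under \textnormal{(S)} this remains true if some cookies outside $B(0,r)$ are missing initially. Under \textnormal{(P)} it remains true if the first $K$ instructions at some sites are prescribed, each with the largest possible number of children.
\end{lem}

\begin{proof}
Write $n=n_r$ and $N=n+r$. We first show that
\begin{equation}\label{gain}
\sum_{x\in B(0,r)}g_N(x)=\sum_{j=1}^N\p\big(|y-Y_j|\le r\big)\ge cr^{7/8}.
\end{equation}
There are at least $r^{7/8}$ values of $j$ with $|j-n|\le r^{7/8}$ and $(j-n)\,b\cdot(y-nb)\ge0$. For these,
\[
|y-jb|^2\le(r+2r^{3/4})^2+r^{7/4}\le(r+3r^{3/4})^2 .
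\]
So $|y-Y_j|\le r$ holds whenever $Y_j-jb$ lies in a certain ball of radius $r^{3/4}$ centred within $4r^{3/4}$ of the origin. We have $\sqrt j\sim r^{3/4}$, and the covariance of $Y_1$ is non-degenerate. By the central limit theorem this event has probability at least $c$, which proves \eqref{gain}.

\emph{A supermartingale.} Choose $\lambda=cr^{-3/4}$ such that $\lambda G_N\le1/2$. For $t\le\sigma+N+1$ put
\[
s(t):=N-(t-\sigma-1)^+,\qquad w_t(x):=1-\lambda G_{s(t)}(x).
\]
Thus $w_t(x)$ is non-decreasing in $t$, equals $1$ for $t=\sigma+N+1$, and $w_{t+1}$ is known at time $t$. Call a move \emph{special} if it is among the first $K$ moves at its site, under (P), or if it uses a cookie, under (S). All other moves use rule $0$.

Consider a move at $x$ at time $t\le\sigma+N$, and write $g=g_{s(t+1)}(x)$, $\Delta=\Delta_{s(t+1)}(x)$. Let $\Pi$ be the product of the values of $w_{t+1}$ at the positions of the children. Expectations are now conditional on the past. If the move is not special, then $\E\Pi\le1-\lambda g$, by looking at the first child only. For any move, each factor of $\Pi$ is at most $\bar w:=1-\lambda(g-\Delta)^+\le(1-\lambda g)e^{2\lambda\Delta}$. If the rule is fertile, this gives
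\[
\E\Pi\le(1-\kappa)\bar w+\kappa\bar w^2\le(1-\lambda g)\,e^{3\lambda\Delta-\kappa\lambda g}.
\]
The last two bounds also hold for prescribed instructions. Since $G_{s(t)}(x)\le g+\one_{\{x=y\}}$, we have $1-\lambda g\le w_t(x)\exp(2\lambda\one_{\{x=y\}})$. Give the move the \emph{credit}
\[
a:=\kappa g\,\one_{\{\text{special and fertile}\}}-3\Delta\,\one_{\{\text{special}\}}-2\cdot\one_{\{x=y\}} .
\]
We have shown that $\E[e^{\lambda a}\Pi/w_t(x)]\le1$. Let $X_t$ be the product of these ratios over all moves before time $t\wedge(\sigma+N+1)$. It is a non-negative supermartingale with $X_0=1$.

At time $\sigma+N+1$ the weights in this product telescope. What remains is a factor $w$ for each child of the last generation and each discarded or removed particle, and a factor $1/w$ for each added particle. The weights of the last generation and of discarded particles equal $1$. Each removal can be matched with an addition at the same site that is no later, and $w_t$ is non-decreasing. Hence $X_{\sigma+N+1}\ge e^{\lambda\Sigma}$, where $\Sigma$ is the total credit of all moves up to time $\sigma+N$. The maximal inequality gives, for any $c>0$,
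\begin{equation}\label{ville}
\p(\sigma<\infty,\ \Sigma\ge cr^{7/8})\le\exp(-c\lambda r^{7/8})=\exp(-c'r^{1/8}).
\end{equation}
By time $\sigma$, a special fertile move has been made at every site of $B(0,r)$, with $s(t+1)=N$.

\emph{Case} (P). There are at most $K$ special moves per site. So \eqref{gain} and Lemma~\ref{green} yield
\begin{equation}\label{credit}
\Sigma\ge cr^{7/8}-Cr^{3/4}-2U_{\sigma+N}(y),
\end{equation}
and the claim follows from \eqref{ville}.

\emph{Case} (S). Now every special move is fertile, but their number per site is unbounded. By Lemma~\ref{green}, such a move has $\kappa g-3\Delta\ge\kappa g/2-Ce^{-c_1|x-y|}$. Also $g=\Delta=0$ if $|x-y|>N$. Say that there is a \emph{crowd} at $x\in B(y,N)$ at time $t$ if $Z_t(x)\ge r^{3/4}e^{c_1|x-y|/2}$. At each site, special moves occur at no more than $k$ times. So if there is no crowd up to time $\sigma+N$, then \eqref{credit} holds again.

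It remains to show that the first crowd, if there is one, reaches $y$. Since $b=0$, the local central limit theorem gives a large even $L$ such that
\[
c_0\,\p(Y_{L^2}=z)\ge cL^{-d}\ge e^{-c_1L/4}\qquad\text{for all $z\in B(0,L)$ with $\|z\|_1$ even}.
\]
By Lemma~\ref{crowd}(b), a large group at distance at least $L$ from $y$ produces a group which is closer to $y$ by at least $L/2$ and smaller by a factor of at most $e^{c_1L/4}$. Starting from the crowd, at most $2|x-y|/L$ such stages lead to a site of $B(y,L)$, and all groups have size at least $r^{3/4}$. Lemma~\ref{crowd}(a) then brings $cr^{3/4}$ particles to $y$. All this takes time at most $CN$ and goes wrong with conditional probability at most $CN\exp(-cr^{3/4})$.
\end{proof}

For $\beta\ge0$ we say that \emph{spreading holds with exponent $\beta$} if there are $C$ and a non-increasing negligible function $\varepsilon$ such that for all integers $R\ge r\ge1$ there is $y\in\Z^d$ with
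\begin{equation}\label{spread}
|y|\le CR^{1+\beta},\qquad q\big(B(0,r),B(y,R),CR^{1+\beta}\big)\le\varepsilon(r).
\end{equation}
Using Lemma~\ref{key} to increase the radius by one unit at a time, we see that spreading holds with exponent $3/2$. The second lemma is a finite-size criterion.

\begin{lem}\label{finite}
Suppose that spreading holds with exponent $\beta\in\{0,3/2\}$. There is $C$ such that for all sufficiently large integers $J$ and all integers $r,n$ and $x\in\Z^d$, the conditions
\begin{equation}\label{cond}
J^{1/75}\le r\le n,\qquad n^\beta\le J^{1/4},\qquad q(r,x,n)\le J^{-17}
\end{equation}
imply $\dist(x/n,\Sh)\le CJ^{-1/4}$.
\end{lem}

\begin{proof}
Note that $|x|\le4n$. Let $I\in[J,2J^{16}]$ be an integer and $m:=\lceil I^{1/5}\rceil$. Since $d\ge2$, there are $z_1,\dots,z_m\in\Z^d$ such that the sets $z_i+\R x$ have mutual distance more than $8n$, and all $B(z_i,r)$ lie in $B(0,r')$, where $r':=\lceil Cmn\rceil$. The $i$-th \emph{chain} consists of the links
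\[
\big(B(z_i+jx,r),\,B(z_i+(j+1)x,r),\,n\big),\qquad 0\le j<I .
\]
Different chains have disjoint domains, and the risks along a chain add up to at most $1/2$. By Lemma~\ref{product}, some chain has no failing link, except with probability $2^{-m}$. To the end of each chain we attach a translate of the link \eqref{spread} with $R=2r'$. Its target contains $B(Ix+y,r')$. Put $x':=Ix+y$ and $n':=In+\lceil C(2r')^{1+\beta}\rceil$. Then
\begin{equation}\label{step}
q(r',x',n')\le2^{-m}+m\,\varepsilon(J^{1/75})\le\varepsilon'(J),
\end{equation}
where $\varepsilon'$ is a negligible function not depending on $I,r,x,n$. Moreover $(r')^{1+\beta}\le CI^{1/2}n^{1+\beta}\le CI^{3/4}n$, so
\begin{equation}\label{error}
r'+|x'-Ix|+|n'-In|\le CI^{3/4}n .
\end{equation}

Take $I=J$. Then $J^{1/5}\le r'\le n'\le2Jn$, and for large $J$ the triple $(r',x',n')$ satisfies \eqref{cond} with $J^{15}$ in place of $J$. Iterating, we get triples $(r^{(i)},x^{(i)},n^{(i)})$ which satisfy \eqref{cond} with $J_i:=J^{15^i}$. By \eqref{error}, $x^{(i)}/n^{(i)}$ converges to some $v$ with $|v-x/n|\le CJ^{-1/4}$. By induction $n^{(i)}\le nJ_i$.

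It remains to show that $v\in\Sh$. For large $N$ choose $i$ with $J_in^{(i)}\le N<J_{i+1}n^{(i+1)}$. Apply the construction to the $i$-th triple with $I=\fl{N/n^{(i)}}\in[J_i,2J_i^{16}]$. This gives $r'=o(N)$, $x'=Nv+o(N)$ and $n'=N+o(N)$. The risk \eqref{step} is negligible in $N$, because $N\le nJ_i^{30}$. Translating the link by $\fl{Nv}-x'$ shows that $v\in\Sh$.
\end{proof}

The third lemma excludes long thin tentacles: wherever the process goes, it covers a large ball nearby.

\begin{lem}\label{ignite}
Assume \textnormal{(P)}. Consider a process $V^A$, or the CBRW with $A:=\{0\}$. Let $y$ be a site with $\dist(y,A)\ge2\ell$. The following holds except with a probability that is negligible in $\ell$, uniformly in $A$ and $y$. If $y$ is visited at time $t$, then a ball of radius $\ell^{1/(13d)}$ with centre in $B(y,2\ell)$ is covered at time $t+\ell$.
\end{lem}

\begin{proof}
Fix a large integer $r_0$ and partition $\Z^d$ into cubes with $4r_0$ sites per side. Fix an oriented Hamiltonian cycle in each cube. Call a cube $Q$ \emph{primed} if the first $K$ instructions at each of its sites have the largest possible number of children and send all of them to the next site of the cycle. This has a fixed positive probability $c_2$. A particle entering a primed cube from outside generates $K$ rounds of the cycle, so $Q$ is covered $K|Q|$ steps later.

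Let $\widetilde V^Q$ be the process $V^Q$ computed after replacing the first $K$ instructions in $Q$ by the primed ones. Choose $z_{r_0}$ with $B(z_{r_0},r_0)\subset Q$. Put $t_{r_0}:=0$, $z_{r+1}:=z_r+\fl{n_rb}$ and $t_{r+1}:=t_r+T_r\le r^3$. Say that $Q$ \emph{stalls at} $r\ge r_0$ if $\widetilde V^Q$ covers $B(z_r,r)$ at time $t_r$ but not $B(z_{r+1},r+1)$ at time $t_{r+1}$. By Lemma~\ref{key} this has probability at most $\exp(-r^{1/10})$. Call $Q$ and its sites \emph{$s$-bad} if $Q$ stalls at some $r\le s^{1/3}$. This depends only on the stacks within distance $s$ of $Q$, and not on the first $K$ instructions in $Q$.

Let $\pi(s)$ be the supremum over $z$ of the probability that a nearest neighbour path of $s$-bad sites joins $B(z,s)$ to the complement of $B(z,2s)$. Consider such a path at scale $100s$, stopped on leaving $B(z,200s)$. Unless a cube meeting $B(z,201s)$ stalls at some $r>s^{1/3}$, the path is $s$-bad. It then produces crossings at scale $s$ near the spheres of radii $120s$ and $180s$ around $z$. Their centres can be chosen from sets of bounded size, and the two crossing events are independent. So for large $s$, with a constant $C$ independent of $r_0$,
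\[
C\pi(100s)\le(C\pi(s))^2+\exp(-s^{1/40}).
\]
Let $s_i:=100^ir_0^3/2$. Then $\pi(s_0)=0$. If $r_0$ is large, induction gives $C\pi(s_i)\le\frac12\exp(-1.1^i)$, which is negligible in $s_i$.

Now take $s=s_i$ with $\ell^{1/(4d)}/100<s\le\ell^{1/(4d)}$. Except with negligible probability, no crossing at scale $s$ is centred in $B(y,\ell)$. If $y$ is visited at time $t$, it is joined to $A$ by a path of visited sites. So at least $c\ell/s$ cubes which meet $B(y,\ell)$ and are not $s$-bad have been visited by time $t$. Split all cubes into at most $Cs^d$ classes, such that cubes of the same class are more than $s$ apart. Some class contains at least $c\ell/s^{d+1}\ge\lceil\sqrt\ell\,\rceil$ of these visited cubes.

Fix a class, and condition on all instructions other than the first $K$ at the sites of its cubes. This determines which of its cubes are $s$-bad. Order the remaining ones that meet $B(y,\ell)$ by the time of their first visit, breaking ties in a fixed way. The instructions of a cube have no influence before it is visited. So each cube in this order is primed with conditional probability $c_2$, given the instructions of the earlier ones. The probability that the first $\lceil\sqrt\ell\,\rceil$ exist and none is primed is at most $(1-c_2)^{\sqrt\ell}$.

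Summing over the classes, we find that except with negligible probability a primed cube $Q$ which meets $B(y,\ell)$ and is not $s$-bad has been entered by time $t$. For this cube $V^Q=\widetilde V^Q$. By \eqref{dom}, a ball of radius $s^{1/3}$ within distance $s$ of $Q$ is covered at time $t+K|Q|+s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inner}]
\emph{The interior of $\Sh$.} By Lemma~\ref{key}, $q(r,x,T_r)\le\exp(-r^{1/10})$ for all $x\in B(n_rb,r^{3/4})$. Lemma~\ref{finite} with $\beta=3/2$ and $J=r^{12}$ shows that all the points $x/T_r$ are within $Cr^{-3}$ of $\Sh$. Their convex hull contains a Euclidean ball of radius $cr^{-3/4}$ around $n_rb/T_r$. Since $\Sh$ is convex, $n_rb/T_r\in\inte\Sh$ for large $r$. For $b=0$ this is the claim. Under (P) we let $r\to\infty$ and get $b\in\Sh$.

Now $\Sh$ contains a ball, so \eqref{fill} with a small fixed $\eta$ gives $y_r\in\Z^d$ such that
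\begin{equation}\label{double}
|y_r|\le Cr,\qquad q\big(B(0,r),B(y_r,2r),Cr\big)\text{ is negligible in }r.
\end{equation}
By concatenation, \emph{spreading holds with exponent $0$}.

\emph{Getting started.} We claim that, a.s.\ on the event that infinitely many sites are visited,
\begin{equation}\label{start}
\text{for infinitely many $r$, a ball of radius $r$ centred in $B(0,r^{14d})$ is eventually covered.}
\end{equation}
Under (P), apply Lemma~\ref{ignite} to all $y$ with $3\ell\le|y|\le3\ell+1$ and use the Borel--Cantelli lemma.

Under (S), consider the first time $t$ at which the process leaves $[-j,j]^d$, say at $x$ and in direction $e$. The site $x+ie$ cannot be visited before time $t+i$, and rule $1$ is fertile. So for fixed $i$, with conditional probability bounded away from zero, there are at least $2^i$ particles at $x':=x+ie$ at time $t+i$. At that time all the balls $B_r:=B(x'+(r+1)e,r)$ still have all their cookies. Fix $r_1$ large, and then $i$ so large that by Lemma~\ref{crowd}(a) these particles cover $B_{r_1}$ with probability at least $3/4$. Apply Lemma~\ref{key} to the process from time $t+i$ on. The conditional probability that $B_r$ is covered and $B_{r+1}$ never is, for some $r\ge r_1$, is at most $1/4$. So the conditional probability of \eqref{start} at time $t$ is bounded below uniformly in $j$, and L\'evy's zero-one law proves the claim.

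\emph{Conclusion.} By the Borel--Cantelli lemma, a.s.\ for all large $r$ no translate of the link \eqref{double} by a vector in $B(0,r^{14d})$ fails. Start from a sufficiently large ball in \eqref{start} and double repeatedly. We obtain a random $t_0<\infty$ such that, for every $R$, a ball of radius $R$ centred in $B(0,t_0+CR)$ is covered at time $t_0+CR$. Take $R=\eta n$. Again by the Borel--Cantelli lemma, for large $n$ no translate of the link \eqref{fill} by a vector in $B(0,n)$ fails. So for small $\eta$ and large $n$, a set $(z+n\Sh)\cap\Z^d$ with $|z|\le C\eta n$ is covered at time $(1+C\eta)n$. Since $C$ does not depend on $\eta$, the statement about $\Co$ follows.

If $0\in\inte\Sh$, then every ball is eventually covered. Lemma~\ref{key}, applied to $B(y-\fl{n_rb},r)$ with $r\to\infty$, shows that each site $y$ is visited infinitely often.
\end{proof}

This completes the proof of Theorem~\ref{T1}. \done

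\subsection*{Proof of Theorem~\ref{T2}}

We assume (P). The stated properties of $\Sh$ and part (a) are contained in Proposition~\ref{inner}.

\medskip\noindent
\textbf{Proof of part (b).}
Only the outer bound is missing. The main step is the following zero-one principle.

\begin{lem}\label{zeroone}
Let $\eta,\delta>0$. Suppose that along a sequence $n\to\infty$ there are integers $r\in[\eta n,n]$ and $x\in\Z^d$ with $q(r,x,n)\le1-\delta$ and $x/n\to v$. Then $v\in\Sh$.
\end{lem}

\begin{proof}
Suppose that $v\notin\Sh$. We shall travel with an almost extremal velocity of $\Sh$ and try the velocity $v$ at regular intervals. A failed trial costs nothing.

Choose an interior point of $\Sh$ outside the line $\R v$. The segment from this point to $v$ meets $\partial\Sh$ in a point $u\ne0$. A supporting hyperplane at $u$ gives a vector $\theta$ with
\[
h:=\max_{z\in\Sh}\theta\cdot z=\theta\cdot u<\theta\cdot v .
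\]
Fix an integer $\Lambda\ge30/|u|$. Fix a rational $\gamma>0$ so small that
\[
\delta_H:=\sum_{l\le\gamma H}\binom Hl(1-\delta)^{(1-\gamma)H}\longrightarrow0\qquad(H\to\infty).
\]
Then choose $u'\in\inte\Sh$ so close to $u$ that $|u'|\ge|u|/2$ and $v':=(\Lambda u'+\gamma v)/(\Lambda+\gamma)$ satisfies $\theta\cdot v'>h$.

Put $w:=\fl{\Lambda nu'}$. Let $\Co\subset\inte\Sh$ be a small closed ball around $u'$. For small $\eta'>0$, every site of $B(w,r)$ lies in $z+\Lambda n\Co$ for some $z$ with $B(z,\eta'n)\subset B(0,r)$. So $q(r,w,\Lambda n)\to0$ by \eqref{fill2}.

The \emph{trial} at $z$ is the link $(B(z,r),B(z+x,r),n)$, and the \emph{transfer} at $z$ is the link $(B(z,r),B(z+w,r),\Lambda n)$. Fix $H$ with $\gamma H$ an integer. In a given open system, start at $z=0$ and perform $H$ rounds as follows. If there have been fewer than $\gamma H$ successes so far and the trial at $z$ does not fail, count a success and replace $z$ by $z+x$. Then, in any case, replace $z$ by $z+w$. Put
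\[
X:=Hw+\gamma Hx,\qquad N:=(\Lambda+\gamma)Hn .
\]
If there are $\gamma H$ successes and none of the transfers used fails, then the link $(B(0,r),B(X,r),N)$ does not fail. There are at most $(H+1)^2$ possible transfers.

Suppose that there are fewer than $\gamma H$ successes. The set of successful rounds determines the positions of all trials, and at least $(1-\gamma)H$ of these trials fail. Since $|w|\ge14n$ and $|x|\le4n$, each round advances by at least $10n$ in the direction of $w$. The domain of the trial at $z$ lies in $B(z,4n)$, so these trials have disjoint domains. Lemma~\ref{product} and a union bound over the sets of successful rounds give
\[
q(r,X,N)\le\delta_H+(H+1)^2q(r,w,\Lambda n).
\]
Given a large $J$, choose $H$ with $\delta_H<J^{-17}$. For large $n$, Lemma~\ref{finite} with $\beta=0$ yields $\dist(X/N,\Sh)\le CJ^{-1/4}$. But $X/N\to v'$ and $J$ is arbitrary. So $v'\in\Sh$, which contradicts $\theta\cdot v'>h$.
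\end{proof}

\begin{lem}\label{outer}
There is $C_1$ such that for every $\eta\in(0,1)$, with probability tending to $1$, all sites visited by $V^{B(0,\fl{\eta n})}$ up to time $n$ are within $C_1\eta n$ of $n\Sh$.
\end{lem}

\begin{proof}
Let $r=\fl{\eta n}$ and $V=V^{B(0,r)}$. If the claim fails, then by compactness there are $\delta>0$ and $v$ with $|v|\le2$ and $\dist(v,\Sh)\ge(C_1-1)\eta$, such that along a subsequence $V$ visits $B(nv,\eta n)$ by time $n$ with probability at least $2\delta$. Since $0\in\Sh$, this ball has distance at least $\eta n$ from $B(0,r)$ if $C_1\ge4$.

Apply Lemma~\ref{ignite} with $\ell=\sqrt n$ to all its sites. Up to a negligible error, the visit implies that a ball of radius $\fl{n^{1/(26d)}}$ centred in $B(nv,2\eta n)$ is covered at time $n+\sqrt n$. To all these balls apply \eqref{spread} with $\beta=0$ and $R=\lceil4\eta n\rceil$. Each target contains $B(x,r)$, where $x:=\fl{nv}+y$ is deterministic and $|y|\le C\eta n$. Hence $V$ covers $B(x,r)$ at time $n':=\lceil(1+C\eta)n\rceil$ with probability at least $\delta$.

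By \eqref{worst}, $q(r,x,n')\le1-\delta$. By Lemma~\ref{zeroone}, every limit point of $x/n'$ lies in $\Sh$. Thus $\dist(v,\Sh)\le C\eta$, where $C$ depends neither on $C_1$ nor on $\eta$. This is a contradiction for large $C_1$.
\end{proof}

We have to pass from $V^A$, in which particles are removed, to the CBRW. There are two cases.

\emph{Case $m_0>1$.} Let $A=\{0,e_1\}$, and choose $\nu\ge2$ with $\mu_0(\nu)>0$. At each of the two sites of $A$, insert into the stack, just after the cookies, an instruction sending $\nu$ children to the other site. The new stacks have the original law conditioned on an event of positive probability. Let $F'$ and $V'$ denote $F$ and $V^A$ for the new stacks. For $u\ge k\one_A$ we have $F'(u+\one_A)=F(u)+\nu\one_A$. By induction,
\begin{equation}\label{insert}
V'_t\ge\max\{U_t,k\one_A\}+\one_A\qquad\text{for all }t .
\end{equation}
Since $V^A$ is monotone in $A$, the outer bound for $R_n$ follows from Lemma~\ref{outer}.

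\emph{Case $m_0=1$.} Given $A$ and an integer $s\ge1$, define
\[
W_0:=K\one_A,\qquad W_{t+1}:=\max\{K\one_A,F(W_t)\}+\one_{\{t+1\ge s\}}\delta_0 .
\]
By induction,
\begin{equation}\label{ghost}
W_{s+j}\ge U_j\qquad\text{for all }j\ge0 .
\end{equation}
As a particle system, $W$ has the dynamics of $V^A$ with one extra particle added at the origin at time $s$. Suppose that the extra particle stays on sites already covered by the others, and avoids sites where removals are still due. If we serve it last, it uses rule $0$ and does not affect the others. So there is a coupling in which $W$ consists of a copy of $V^A$ and an independent walk, located at $Y_j$ at time $s+j$, until this walk first violates one of the two conditions.

Fix a small $\eta>0$ and $u\in\inte\Sh\setminus\R b$. Put $s=\fl{\eta n}$ and $A=B(-\fl{su},\eta'n)$. Here $\eta'\in(0,\eta)$ is so small that $A$ has distance at least $\eta'n$ from $\R b$ for large $n$. Since $b\in\Sh$, the points $(su+jb)/(s+j)$ with $0\le j\le n$ stay in a compact subset of $\inte\Sh$. By \eqref{fill2} there is $\eta''\in(0,\eta')$ such that, with probability tending to $1$, $V^A$ covers $B(jb,\eta''n)$ at time $s+j$ for all $j\le n$. By the law of large numbers, $Y_j\in B(jb,\eta''n)$ for all $j\le n$, again with probability tending to $1$. On these events $W$ and $V^A$ visit the same sites up to time $s+n$. By Lemma~\ref{outer} and \eqref{ghost}, $R_n$ lies within $C\eta n$ of $n\Sh$ with probability tending to $1$. As $\eta$ is arbitrary, (b) follows. \done

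\medskip\noindent
\textbf{Proof of part (c).}
By Theorem~\ref{T1} and part (b), $0\in\inte\Sh$. Let $\tau(x,y)$ be the first time at which $V^{\{x\}}$ covers $y$. By \eqref{dom}, $\tau$ satisfies the triangle inequality. With positive probability the cube containing $0$ is primed and never stalls, in the terminology of the proof of Lemma~\ref{ignite}. Then $V^{\{0\}}$ visits infinitely many sites. So by Proposition~\ref{inner} there is $C_2$ such that the stationary random set
\[
\Gamma:=\{x:\ \tau(x,y)\le C_2|x-y|\text{ for all }y\}
\]
contains $0$ with positive probability. By the ergodic theorem, a.s.\ $\dist(y,\Gamma)=o(|y|)$. Define
\[
\tilde\tau(x,y):=\min\Big\{C_2|x-y|,\ \inf_{x',y'\in\Gamma}\big(C_2|x-x'|+\tau(x',y')+C_2|y'-y|\big)\Big\}.
\]
This function is stationary and Lipschitz, satisfies the triangle inequality, and equals $\tau$ on $\Gamma\times\Gamma$. Apply Kingman's subadditive ergodic theorem in rational directions and use the Lipschitz bound. We obtain a deterministic, positively homogeneous Lipschitz function $\varphi$ such that a.s.\ $\tilde\tau(0,y)=\varphi(y)+o(|y|)$. If $\varphi(v)<1$, then on $\{0\in\Gamma\}$ the process $V^{\{0\}}$ covers $\fl{nv}$ at time $n$ for large $n$, so $v\in\Sh$ by Lemma~\ref{outer}. Hence $\{\varphi\le1\}\subset\Sh$.

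Fix a finite set $A$ and $\eta>0$. By Lemma~\ref{ignite}, spreading with exponent $0$ and the Borel--Cantelli lemma, a.s.\ the following holds for large $n$. If $V^A$ visits a site $y$ with $|y|\ge\eta n$ by time $n$, then at time $(1+C\eta)n$ it covers a ball of radius $\eta n$ within $C\eta n$ of $y$. This ball contains a point $y'\in\Gamma$. For a fixed $x\in\Gamma$, the process $V^{\{x\}}$ covers $A$ in finite time, so \eqref{dom} gives $\tau(x,y')\le(1+C\eta)n+O(1)$. Therefore $\varphi(y/n)\le1+C'\eta$. This proves the almost sure outer bound for every $V^A$.

If $m_0>1$, we conclude by \eqref{insert}. If $m_0=1$, then $b=0$. Given $\delta>0$, choose a finite $A$ which meets $\Gamma$ with probability at least $1-\delta$. On this event, by Proposition~\ref{inner}, $V^A$ covers $B(0,ct)$ at all large times $t$, and all its removals are eventually carried out. So for a large fixed $s$, the coupling of $W$ with $V^A$ lasts forever with probability at least $1-2\delta$. By \eqref{ghost}, the CBRW satisfies the outer bound with at least this probability. As $\delta$ is arbitrary, the proof is complete. \done

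\subsection*{Proof of Theorem~\ref{T3}}

Identify each particle with its first child. Since $p_1=p_0$, every particle then performs an independent $p_0$-walk forever, and cookies only create new particles.

Let $\mu_1=\delta_2$. At the first visit to a site $x$ at least one new particle is born there. Let one of them follow a walk from $x$ sampled in advance. In this way the CBRW contains the frog model with one frog per site and steps $p_0$. For $d\ge2$ and small $\alpha$, this frog model a.s.\ visits the origin infinitely often \cite[Theorems 1.1(i) and 1.3]{DGHPW}.

Now let $\mu_1=(1-\frac1N)\delta_1+\frac1N\delta_{N+1}$. A particle on a cookie produces, with probability $1/N$, a \emph{litter} of $N$ new particles. Put $h(x):=\big(\frac{1-\alpha}{1+\alpha}\big)^{x_1/2}$. Then $p_0(e)h(e)=\sqrt{p_0(e)p_0(-e)}$. These weights add up to $\rho<1$, and to $\rho/2$ over the $d$ directions of any orthant.

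Fix $\ell$ and consider a litter born at $x$ at time $t$. Its \emph{family} consists of its members and of all their descendants born up to time $t+\ell$. Let $\Phi$ be the sum of $h$ over the positions of the family at time $t+\ell$. Except with probability $Ce^{-cN}$, where $c,C$ depend on $\ell$, every site $x+z$ with $\|z\|_1\le\ell$ holds a member of the litter at time $t+\|z\|_1$. On this event, a family member can find a cookie at time $t+j\le t+\ell$ only if its $\ell^1$-distance from $x$ is $j$. This requires all steps of its ancestral line since time $t$ to lie in one orthant.

Compare with the branching process which allows births exactly in this situation. Each such opportunity doubles the expected number of particles. Summing over the last time $t+j$ at which it occurs, and bounding the family size by $(N+1)^{\ell+1}$ on the exceptional event, we get, conditionally on the past,
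\[
\frac{\E\Phi}{Nh(x)}\le\sum_{j=0}^\ell2^j\,2^d(\rho/2)^j\rho^{\ell-j}+C(N+1)^{\ell+1}e^{-cN}
=2^d(\ell+1)\rho^\ell+C(N+1)^{\ell+1}e^{-cN}.
\]
Choose $\ell$ and then $N$ so large that this is at most $(1-\rho)/2$.

The litters of the initial particle found the families of the first generation. The litters produced by a family after its time $t+\ell$ found the families of the next generation. The expected sum of $h$ over the birthplaces of these new families is at most $N^{-1}\E\Phi/(1-\rho)\le h(x)/2$. So the sum of $h$ over the birthplaces of all families has finite expectation. A family born at $x$ contributes at most a constant times $h(x)$ to $\E\sum_{n,z}Z_n(z)h(z)$. This expectation is therefore finite, and the CBRW is transient. \done

\section{Final remarks}

The condition ``$b=0$ or $m_0\rho>1$'' in Theorem~\ref{T1} cannot be weakened. Suppose that $b\ne0$ and $m_0\rho\le1$. There is a non-constant function $h(x)=e^{\theta\cdot x}$ with $\sum_ep_0(e)h(e)=\rho$. Take $k=1$, let $p_1$ put almost all its mass on a direction with $h(e)<1$, and choose $m_1>1$ with $m_1\sum_ep_1(e)h(e)\le1$. For both conventions, $\sum_xZ_n(x)h(x)$ is then a non-negative supermartingale and converges. Whenever the origin is occupied, it changes by at least $c$ with conditional probability at least $c$. So this CBRW is transient, although its cookies are fertile.

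Three questions remain open. When $b\ne0$ and $m_0\rho\le1$, we have proved the outer bound in Theorem~\ref{T2} only in probability; we expect it to hold almost surely. For shared cookies we have proved linear growth but no shape theorem, since the comparison \eqref{dom} is not available. Finally, for private cookies, $0\in\inte\Sh$ implies strong recurrence, and it would be interesting to know whether the converse holds apart from critical values of the parameters.

\end{document}
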